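\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ads}{\mathbb A\mathrm d\mathbb S}
\newcommand{\ii}{\mathbf i}
\newcommand{\bb}{\boldsymbol\beta}
\newcommand{\bl}{\boldsymbol l}
\newcommand{\bt}{\boldsymbol\theta}
\newcommand{\Vol}{\mathrm{Vol}}
\newcommand{\Cov}{\mathrm{Cov}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{\bf A short proof of the anti-de Sitter asymptotics of $b$-$6j$ symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Ming, Sun, Wu and Yang showed that the $6j$-symbols of the modular double of $\mathrm U_q\mathfrak{sl}(2;\mathbb R)$, evaluated at the edge lengths of a truncated hyperideal anti-de Sitter tetrahedron, oscillate with phase given by the co-volume. We give a short, self-contained proof of this theorem, with the same error term and with its constant factor corrected. One quadratic equation, derived by hand, supplies all the algebra, and the contour of integration is given by one formula. The same lemmas prove their two theorems on dihedral angles.
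\end{abstract}

\tableofcontents

\section{Introduction}

Ponzano and Regge \cite{PR} predicted, and Roberts \cite{R} proved, that a classical $6j$-symbol with large parameters is governed by a Euclidean tetrahedron. Spherical and hyperbolic tetrahedra play this role for quantum $6j$-symbols \cite{TW,C,CM}. For the modular double of $\mathrm U_q\mathfrak{sl}(2;\mathbb R)$, a link with hyperbolic volume was observed by Teschner and Vartanov \cite{TV} and established by Liu, Ming, Sun, Wu and Yang \cite{LMSWY}. In \cite{LMSWY2} the latter authors discovered that the oscillatory range of these symbols is described by anti-de Sitter geometry. They also found the asymptotics of the analytically continued symbols at the dihedral angles of hyperbolic and anti-de Sitter tetrahedra. Meng and Yang \cite{MeY} have since extended the hyperbolic case to complex $b$.

In this paper we reprove the three asymptotic theorems of \cite{LMSWY2}, using no lemma from \cite{LMSWY} or \cite{LMSWY2}. For the main one, Theorem \ref{cov}, the outside inputs are the functional equation and the divisor of the double sine function, Laplace's method, and the Schl\"afli formula.

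\subsection{Definition and known results}

Fix $b\in(0,1)$ and put $Q=b+b^{-1}$. On the strip $0<\re z<Q$, the double sine function is given by
\begin{equation}\label{Sb}
\log S_b(z)=\int_\Omega\frac{\sinh\big((\frac Q2-z)t\big)}{4t\sinh(\frac{bt}2)\sinh(\frac t{2b})}\,dt,
\end{equation}
where $\Omega$ is the real line indented above $0$. It continues meromorphically to $\mathbb C$, with poles on $(-\infty,0]$ and zeros on $[Q,\infty)$, and satisfies $S_b(z+b)=2\sin(\pi bz)S_b(z)$; see \cite[Appendix A]{TV}. For $(a_1,\dots,a_6)\in\mathbb C^6$ put
\begin{gather*}
t_1=a_1+a_2+a_3,\quad t_2=a_1+a_5+a_6,\quad t_3=a_2+a_4+a_6,\quad t_4=a_3+a_4+a_5,\\
q_1=a_1+a_2+a_4+a_5,\quad q_2=a_1+a_3+a_4+a_6,\quad q_3=a_2+a_3+a_5+a_6,\quad q_4=2Q.
\end{gather*}

\begin{definition}[$b$-$6j$ symbols]\label{def}
If $0<\re(q_j-t_i)<Q$ for all $i,j$, then
$$\begin{Bmatrix}a_1&a_2&a_3\\a_4&a_5&a_6\end{Bmatrix}_b=\prod_{i,j=1}^4e^{-\frac12\log S_b(q_j-t_i)}\int_\Gamma\prod_{i=1}^4S_b(u-t_i)\prod_{j=1}^4S_b(q_j-u)\,\frac{du}{\ii},$$
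where $\Gamma$ is an upward vertical line on which $\max\re t_i<\re u<\min\re q_j$.
\end{definition}

For $\bb=(\beta_1,\dots,\beta_6)$, we write $\{\bb\}_b$ for the symbol with $a_k=\frac Q2+\frac{\beta_k}{2\pi b}$, and we set
$$G(\bb)=\begin{bmatrix}1&-c_1&-c_2&-c_6\\-c_1&1&-c_3&-c_5\\-c_2&-c_3&1&-c_4\\-c_6&-c_5&-c_4&1\end{bmatrix},\qquad c_k=\cos\beta_k.$$
The $6j$-symbols of the principal series are the $\{\ii\bl\}_b$ with $\bl\in\mathbb R^6_{>0}$. If $\det G(\ii\bl)<0$, then $\bl$ lists the edge lengths of a truncated hyperideal hyperbolic tetrahedron, and the asymptotics are found in \cite{LMSWY}. If $\det G(\ii\bl)>0$, the tetrahedron is anti-de Sitter.

\subsection{Asymptotics of $\mathrm U_{q\tilde q}\mathfrak{sl}(2;\mathbb R)$ $6j$-symbols}

The main theorem is \cite[Theorem 1.4]{LMSWY2}. Its geometric terms are defined in Section \ref{geom}.

\begin{theorem}\label{cov}
Let $\Delta$ be a truncated hyperideal anti-de Sitter tetrahedron with edge lengths $\bl$. As $b\to0$,
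$$\{\ii\bl\}_b=\frac{e^{-\frac{\widetilde{\Cov}(\bl)}{\pi b^2}}}{\sqrt[4]{\det G(\ii\bl)}}\bigg(\cos\Big(\frac{\Cov(\Delta)}{\pi b^2}+\frac\pi4\Big)+O(b^2)\bigg),$$
where $\Cov$ is the anti-de Sitter co-volume and $\widetilde{\Cov}$ is the extended co-volume of Luo and Yang.
\end{theorem}

\subsection{Asymptotics of $b$-$6j$ symbols}

The next two results are \cite[Theorems 1.5 and 1.6]{LMSWY2}. We write $\bt^*=(\theta_4,\theta_5,\theta_6,\theta_1,\theta_2,\theta_3)$.

\begin{theorem}\label{volH}
Let $\Delta$ be a truncated hyperideal hyperbolic tetrahedron with dihedral angles $\bt$. As $b\to0$,
$$\{\bt^*\}_b=\frac12\,\frac{e^{-\frac{\Vol(\Delta)}{\pi b^2}}}{\sqrt[4]{-\det G(\bt^*)}}\big(1+O(b^2)\big).$$
\end{theorem}

\begin{theorem}\label{volA}
Let $\Delta$ be a truncated hyperideal anti-de Sitter tetrahedron with dihedral angles $\bt$. As $b\to0$,
$$\{\bt^*\}_b=\frac12\,\frac{e^{-\frac{\ii\Vol(\Delta)}{\pi b^2}}}{\sqrt[4]{-\det G(\bt^*)}}\big(1+O(b^2)\big),$$
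where the fourth root is the one with argument $\frac{3\pi}4$.
\end{theorem}

\begin{remark}[Normalization]
The November 2025 version of \cite{LMSWY2} prints the measure as $du$, and its three right-hand sides are twice those above. These printed constants are not correct. Substituting the Hessian computed there into the saddle point formula used there already produces the factor $\frac12$. The revised version of \cite{LMSWY} uses the measure $du/\ii=d\im u$, and the factor $\frac12$ appears in its Theorem 1.2 and in \cite{MeY}. Remark 1.4 of that version announces Theorem \ref{cov} with the amplitude above but with $-\frac\pi4$, which amounts to reversing the sign of the co-volume. We keep the definition of $\Cov$, and the phase, of \cite{LMSWY2}.
\end{remark}

\subsection{Comparison with earlier proofs}

The overall plan is that of \cite{LMSWY,LMSWY2}: apply the saddle point method and identify the critical value by the Schl\"afli formula. We also take from those papers the observation that the potential has piecewise linear real part on a vertical line, and the idea of pushing the contour off that line. The potential and the quadratic equation for its critical points come from the volume formulas of \cite{CK,MY,U,MU}. The relation between the Hessian and the Gram determinant goes back to \cite{CM}, and the concavity used in Theorem \ref{volH} to \cite{C}. The simplifications are the following.

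\begin{enumerate}[(1)]
\item The discriminant, the Hessian and the Schl\"afli derivative were three separate computations in six exponential variables. Here they all come from one short elimination (Proposition \ref{crit}), which also determines the type of each dihedral angle. We have not seen this derivation elsewhere. A different explanation of related identities is given in \cite{Ru}.
\item The double sine function is estimated on the whole slit plane at once, from a series for its third logarithmic derivative (Lemma \ref{ds}). Neither the dilogarithm nor the second functional equation is needed.
\item The critical points are located by sign changes. This replaces the polynomial inequalities and the numerical test point of \cite{LMSWY2}.
\item Both anti-de Sitter cases use an explicit contour $\ii y+\epsilon\psi(y)$, and a single estimate (Lemma \ref{push}) treats its saddle points and its passage around the singularities.
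\end{enumerate}

\section{Hyperideal tetrahedra in the anti-de Sitter space}\label{geom}

\subsection{Gram matrices}

Let $G_{ij}$ denote the cofactors of $G=G(\bb)$, and let $k^*=k\pm3\in\{1,\dots,6\}$. If $-c_{k^*}$ occupies the position $(i,j)$ of $G$, we put
$$g_k=G_{ij},\qquad d_k=G_{ii}G_{jj}.$$
The entry $-c_k$ occupies the complementary position, so Jacobi's identity reads
\begin{equation}\label{jacobi}
d_k-g_k^2=\sin^2\beta_k\,\det G .
\end{equation}
Expanding a $3\times3$ determinant gives
\begin{equation}\label{g1}
g_1=G_{34}=c_4\sin^2\beta_1+c_2c_6+c_3c_5+c_1(c_2c_5+c_3c_6).
\end{equation}
We will also use the identity
\begin{equation}\label{tri}
c_1^2+\cos^2x+\cos^2y+2c_1\cos x\cos y-1=\big(c_1+\cos(x+y)\big)\big(c_1+\cos(x-y)\big).
\end{equation}
Its left side is $-G_{44}$ for $(x,y)=(\beta_2,\beta_3)$, and $-G_{33}$ for $(x,y)=(\beta_5,\beta_6)$. Hence
\begin{equation}\label{ppm}
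d_1=p_+p_-,\qquad\text{where }\ p_\pm=\big(c_1+\cos(\beta_2\pm\beta_3)\big)\big(c_1+\cos(\beta_5\pm\beta_6)\big).
\end{equation}
Permuting the rows and columns of $G$ simultaneously permutes the $\beta_k$ transitively and preserves $\{\bb\}_b$. We refer to this as the tetrahedral symmetry.

\subsection{Edge lengths and dihedral angles}

We follow the conventions of \cite{LMSWY2}. Let $\mathbb E^{2,2}$ be $\mathbb R^4$ with an inner product of signature $(2,2)$, and let $\ads^3=\{\langle\mathbf x,\mathbf x\rangle=-1\}$. A hyperideal tetrahedron is a basis $\mathbf v_1,\dots,\mathbf v_4$ with $\langle\mathbf v_i,\mathbf v_i\rangle=1$ and $\langle\mathbf v_i,\mathbf v_j\rangle<-1$ for $i\ne j$. Its truncation is
$$\Delta=\Big\{\mathbf x=\sum z_i\mathbf v_i\in\ads^3\ \Big|\ z_i\geqslant0\text{ and }\langle\mathbf x,\mathbf v_i\rangle\leqslant0\text{ for all }i\Big\}.$$
Its edge lengths $\bl$ are determined by $(\langle\mathbf v_i,\mathbf v_j\rangle)=G(\ii\bl)$. For $\bl\in\mathbb R_{>0}^6$ the matrix $G(\ii\bl)$ is indefinite, so it has signature $(2,2)$ exactly when its determinant is positive. The tetrahedra are therefore parametrized, up to $\mathrm O(2,2)$, by
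$$\mathcal L=\{\bl\in\mathbb R^6_{>0}\mid\det G(\ii\bl)>0\}.$$

The unit normals $\mathbf u_i$ of the faces are positive multiples of the basis dual to the $\mathbf v_i$. So the Gram matrices of the two bases are mutually inverse, up to rescaling by a positive diagonal matrix. For $\bb=\ii\bl$ we have $G_{ii}<0$ by \eqref{tri}. Thus $\langle\mathbf u_i,\mathbf u_i\rangle=-1$, and the two normals at the $k$-th edge have inner product $g_k/\sqrt{d_k}$. By \eqref{jacobi} this number has absolute value greater than $1$. The dihedral angle $\theta_k\in\ii\mathbb R_{>0}\cup(\pi-\ii\mathbb R_{>0})$ is defined by $\cos\theta_k=g_k/\sqrt{d_k}$. Consequently
\begin{equation}\label{angle}
g_k=\sgn(\im\theta_k)\sqrt{d_k}\cosh(\im\theta_k),\qquad d_k\sinh^2(\im\theta_k)=\sinh^2l_k\,\det G\qquad(\bb=\ii\bl).
\end{equation}

The normals have Gram matrix $-G(\bt^*)$, so $\det G(\bt^*)>0$. For a hyperbolic tetrahedron, $\mathbb E^{2,2}$ is replaced by $\mathbb E^{3,1}$, the normals have Gram matrix $G(\bt^*)$, and $\det G(\bt^*)<0$. In both geometries, inverting this matrix gives
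\begin{equation}\label{length}
d_k>0,\qquad g_k=\sqrt{d_k}\cosh l_{k^*}\qquad(\bb=\bt^*).
\end{equation}

The next lemma, which is part of the theorem of Chen and Schlenker \cite{CS}, is needed only for Theorem \ref{volA}.

\begin{lemma}\label{vertex}
If the edges at a vertex have dihedral angles $\pi-\ii\varphi$, $\ii\varphi'$ and $\ii\varphi''$, then $\varphi>\varphi'+\varphi''$.
\end{lemma}

\begin{proof}
Say the vertex is $\mathbf v_1$, and let $M$ be the Gram matrix of the basis $\mathbf u_2,\mathbf u_3,\mathbf u_4$ of $\mathbf v_1^\perp$. This space has signature $(1,2)$, so $\det M>0$. Up to positive factors, the dual basis consists of the projections of $\mathbf v_2,\mathbf v_3,\mathbf v_4$. Their inner products $\langle\mathbf v_j,\mathbf v_k\rangle-\langle\mathbf v_1,\mathbf v_j\rangle\langle\mathbf v_1,\mathbf v_k\rangle$ are negative, so all cofactors of $M$ are negative. One cofactor is $\kappa=\cosh\varphi'\cosh\varphi''-\cosh\varphi$, and $\det M=\kappa^2-\sinh^2\varphi'\sinh^2\varphi''$. Hence $-\kappa>\sinh\varphi'\sinh\varphi''$, that is, $\cosh\varphi>\cosh(\varphi'+\varphi'')$.
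\end{proof}

\subsection{Volume, co-volume and Schl\"afli formula}

Let $\Vol(\Delta)>0$ be the volume of $\Delta$ for the induced metric, and put
$$\Cov(\Delta)=\Vol(\Delta)+\frac12\sum_kl_k\im\theta_k,\qquad\widetilde{\Cov}(\bl)=\frac12\sum_kl_k\re\theta_k.$$
The second expression is the value on $\mathcal L$ of the extended co-volume of \cite{LY}, for which the angles are frozen at $0$ or $\pi$ outside the hyperbolic range.

We use the Schl\"afli formula for compact polyhedra with non-degenerate faces and edges (\cite[Theorem 2]{S}; see also \cite{SP,Mi}). The faces of $\Delta$ stay orthogonal to the planes of truncation, so only the six edges contribute. In a smooth family of truncated hyperideal tetrahedra, the formula states that
\begin{equation}\label{sch}
d\Vol=-\frac12\sum_kl_k\,d\im\theta_k\ \text{ in }\ads^3,\qquad d\Vol=-\frac12\sum_kl_k\,d\theta_k\ \text{ in }\mathbb H^3 .
\end{equation}
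In particular, $d\Cov=\frac12\sum\im\theta_k\,dl_k$ on $\mathcal L$.

\begin{lemma}\label{flat}
Each $\Delta$ is compact. If $\bl\in\mathcal L$ tends to a point of $\mathbb R^6_{>0}$ where $\det G(\ii\bl)=0$, then $\im\theta_k$, $\Vol(\Delta)$ and $\Cov(\Delta)$ tend to $0$.
\end{lemma}

\begin{proof}
Let $G=G(\ii\bl)$, $\mu=\max\cosh l_k$ and $K=\{z\in\mathbb R^4_{\geqslant0}\mid\sum z_i=1,\ Gz\leqslant0\}$. Take $z\in K$, ordered so that $z_1\geqslant\dots\geqslant z_4$. From $(Gz)_1\leqslant0$ we get $z_2\geqslant z_1/(3\mu)\geqslant1/(12\mu)$. Therefore
$$-z^TGz\geqslant-z_2(Gz)_2\geqslant(\min\cosh l_k-1)/(12\mu)^2.$$
So $\Delta$ is the radial projection of the compact set $K$, and
$$\Vol(\Delta)=\sqrt{\det G}\int_K(z^TGz)^{-2}\,dz_1dz_2dz_3\longrightarrow0.$$
Since $d_k$ is continuous and positive on $\mathbb R^6_{>0}$, \eqref{angle} gives $\im\theta_k\to0$.
\end{proof}

\section{Asymptotics of $b$-$6j$ symbols}

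\subsection{The double sine function and the potential}

Put $\hbar=\pi b^2$ and $\mathcal D=\mathbb C\smallsetminus\big((-\infty,0]\cup[\pi,\infty)\big)$. On $\mathcal D$, let $\lambda(x)$ be the branch of $\log(2\sin x)$ that is real on $(0,\pi)$, and let $\Lambda(x)=-\int_{\pi/2}^x\lambda$ be the Lobachevsky function. It extends continuously by $\Lambda(0)=\Lambda(\pi)=0$. For real $x$ and $y$,
\begin{equation}\label{arg}
\partial_y\re\Lambda(x+\ii y)=\im\lambda(x+\ii y)=\arctan(\cot x\tanh y)\qquad(0<x<\pi).
\end{equation}
Passing to the limit at $x=0$ and $x=\pi$, we obtain
\begin{equation}\label{lin}
\im\lambda(x+\ii y)=\big(\tfrac\pi2-x\big)\sgn y,\qquad\re\Lambda(x+\ii y)=\big(\tfrac\pi2-x\big)|y|\qquad\big(x=0,\tfrac\pi2,\pi\big).
\end{equation}
On these three lines, $\im\Lambda$ is odd in $y$.

The function $\sigma(x)=\log S_b(\frac x{\pi b}+\frac b2)$ continues holomorphically to $\mathcal D$ and to $\mathcal D\pm\frac\hbar2$. Let $\mathcal D_\delta$ be the set of $x$ with $|\re x|\leqslant1/\delta$ and $\operatorname{dist}(x,\mathbb C\smallsetminus\mathcal D)\geqslant\delta$.

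\begin{lemma}\label{ds}
For each small $\delta>0$, uniformly on $\mathcal D_\delta$ as $\hbar\to0$,
$$\sigma(x)=-\frac{\Lambda(x)}\hbar+O\big(\hbar(1+|x|)\big),\qquad\sigma\Big(x-\frac\hbar2\Big)=-\frac{\Lambda(x)}\hbar-\frac{\lambda(x)}2+O\big(\hbar(1+|x|)\big).$$
\end{lemma}

\begin{proof}
Put $t=2\pi bs$ in \eqref{Sb}, differentiate three times, and expand the denominator in geometric series. With $r_{mn}=(m+\frac12)\hbar+n\pi$, this gives the classical series (cf.\ \cite{Ba})
$$\sigma'''(x)=-4\int_0^\infty\frac{s^2\cosh\big((\pi-2x)s\big)}{\sinh(\hbar s)\sinh(\pi s)}\,ds=-2\sum_{m,n\geqslant0}\bigg(\frac1{(x+r_{mn})^3}+\frac1{(\pi-x+r_{mn})^3}\bigg).$$
The series represents $\sigma'''$ on all of $\mathcal D$. On $\mathcal D_{\delta/2}$, both $|x+r|$ and $|\pi-x+r|$ exceed a constant multiple of $1+r$ for $r\geqslant0$. Hence $\sigma'''=O(1/\hbar)$ there. The functional equation and Taylor's theorem now give, on $\mathcal D_\delta$,
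$$\lambda(x)=\sigma\big(x+\tfrac\hbar2\big)-\sigma\big(x-\tfrac\hbar2\big)=\hbar\sigma'(x)+O(\hbar^2).$$
Integrating from $\frac\pi2$, where $\sigma=0$, first vertically and then horizontally, proves the first estimate. The second follows from it, because $\Lambda''=-\cot$ is bounded on $\mathcal D_{\delta/2}$.
\end{proof}

Define $\tau_i$ and $\eta_j$ by $t_i=2Q+\frac{\tau_i}{\pi b}-\frac b2$ and $q_j=2Q+\frac{\eta_j}{\pi b}$. Thus
$$\tau_1=\tfrac12(\beta_1+\beta_2+\beta_3-\pi),\ \dots,\qquad\eta_1=\tfrac12(\beta_1+\beta_2+\beta_4+\beta_5),\ \dots,\qquad\eta_4=0,$$
and $\sum\eta_j-\sum\tau_i=2\pi$. We call $\bb$ \emph{regular} if no $\sin\beta_k$ vanishes and every $\eta_j-\tau_i$ lies in $\mathcal D$ and has real part in $[0,\pi]$. In that case Definition \ref{def} applies for every $b$.

For regular $\bb$, let $\mathcal U$ be the set of $\xi$ for which all $\xi-\tau_i$ and $\eta_j-\xi$ lie in $\mathcal D$. It is the complement of finitely many horizontal rays. Define the potential on $\mathcal U$ by
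$$V(\xi)=\sum_i\Lambda(\xi-\tau_i)+\sum_j\Lambda(\eta_j-\xi)-\frac12\sum_{i,j}\Lambda(\eta_j-\tau_i),$$
and put
$$P(\xi)=\prod_i2\sin(\xi-\tau_i),\qquad N(\xi)=\prod_j2\sin(\eta_j-\xi),\qquad N^{\frac12}(\xi)=e^{\frac12\sum_j\lambda(\eta_j-\xi)}.$$
Then $e^{V'}=N/P$, and the entire functions $P$ and $N$ have no common zero. Since $\lambda(x)=\pm\ii(\frac\pi2-x)+O(e^{-2|\im x|})$ as $\im x\to\pm\infty$, we have in every vertical strip
\begin{equation}\label{growth}
V'(\xi)\to\mp2\pi\ii\quad\text{and}\quad\re V(\xi)=2\pi|\im\xi|+O(1)\qquad(\im\xi\to\pm\infty).
\end{equation}

\subsection{The critical points}

\begin{proposition}\label{crit}
Let $\bb$ be regular, let $\xi\in\mathbb C$ be a zero of $P-N$, and put
$$\rho=\frac18(P-N)'(\xi),\qquad X=\frac{\sin(\eta_1-\xi)\sin(\eta_2-\xi)}{\sin(\xi-\tau_1)\sin(\xi-\tau_2)}.$$
\begin{enumerate}[(1)]
\item We have $p_+X=g_1+\rho\sin\beta_1$, $\ p_-X^{-1}=g_1-\rho\sin\beta_1$ and $\rho^2=-\det G(\bb)$.
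\item If $\xi\in\mathcal U$, then $-N(\xi)V''(\xi)=8\rho$. If moreover $d_k>0$ and $g_k=\pm\sqrt{d_k}\cosh t$ with $t>0$, then $\rho\sin\beta_k$ is real and
\begin{equation}\label{dV}
\re\frac{\partial V}{\partial\beta_k}(\xi)=-\frac t2\,\sgn(g_k\,\rho\sin\beta_k).
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proof}
The idea is to eliminate $\xi$ in favor of $X$. Put $w=2\xi-\eta_3$ and group the eight sines in pairs:
\begin{align*}
A&=2\sin(\eta_1-\xi)\sin(\eta_2-\xi)=A_0-\cos(w-\beta_1-\beta_4),&A_0&=\cos\tfrac{\beta_2-\beta_3+\beta_5-\beta_6}2,\\
B&=2\sin(\xi-\tau_1)\sin(\xi-\tau_2)=B_0+\cos(w-\beta_1),&B_0&=\cos\tfrac{\beta_2+\beta_3-\beta_5-\beta_6}2,\\
C&=2\sin(\xi-\tau_3)\sin(\xi-\tau_4)=C_0+\cos(w-\beta_4),&C_0&=\cos\tfrac{\beta_2-\beta_3-\beta_5+\beta_6}2,\\
D&=2\sin(\eta_3-\xi)\sin(\eta_4-\xi)=D_0-\cos w,&D_0&=\cos\tfrac{\beta_2+\beta_3+\beta_5+\beta_6}2.
\end{align*}
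Then $P-N=4(BC-AD)$ and $\rho=\partial_w(BC-AD)$. At the given zero, $A,B,C,D$ are non-zero and $X=A/B=C/D$.

For the moment, regard $X$ and $w$ as independent variables. Let $f(w)=\cos(w-\beta_4)+X\cos w$, and consider the vectors
$$\mathbf f=(f_1,f_2)=\big(f(w-\beta_1),f(w)\big),\qquad\mathbf r=(A_0-XB_0,\ XD_0-C_0).$$
They satisfy $\mathbf r-\mathbf f=(A-XB,\ XD-C)$. The addition formula gives
\begin{equation}\label{add}
f_1-c_1f_2=-f'(w)\sin\beta_1,\qquad f_2-c_1f_1=f'(w-\beta_1)\sin\beta_1.
\end{equation}
So the quadratic form $\Phi(x_1,x_2)=x_1^2+x_2^2-2c_1x_1x_2$ takes the value
$$\Phi(\mathbf f)=(f^2+f'^2)\sin^2\beta_1=(1+2c_4X+X^2)\sin^2\beta_1,$$
which does not depend on $w$. We claim that
\begin{equation}\label{key}
\Phi(\mathbf r)-\Phi(\mathbf f)=p_+X^2-2g_1X+p_-.
\end{equation}
The coefficient of $X^2$ on the left is $B_0^2+D_0^2+2c_1B_0D_0+c_1^2-1$, and the constant term is $A_0^2+C_0^2+2c_1A_0C_0+c_1^2-1$. By \eqref{tri}, these equal $p_+$ and $p_-$. The coefficient of $X$ is $-2g_1$ by \eqref{g1}, because the product-to-sum formula gives
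$$A_0B_0+C_0D_0=c_2c_6+c_3c_5,\qquad A_0D_0+B_0C_0=c_2c_5+c_3c_6.$$

Now return to the given zero, where $\mathbf r=\mathbf f$. There \eqref{key} vanishes. Its derivative in $X$, computed with \eqref{add}, gives
$$p_+X-g_1=\tfrac12\nabla\Phi(\mathbf f)\cdot(-B,D)=\big(Bf'(w)+Df'(w-\beta_1)\big)\sin\beta_1.$$
Differentiating $BC-AD=-D(A-XB)-B(XD-C)$ in $w$ shows that $Bf'(w)+Df'(w-\beta_1)=\rho$. This proves the first formula of (1), and the second follows from the vanishing of \eqref{key}. Their product is $d_1=g_1^2-\rho^2\sin^2\beta_1$, so $\rho^2=-\det G$ by \eqref{jacobi}.

For (2), we have $V''=N'/N-P'/P=-8\rho/N$ at $\xi$. By the tetrahedral symmetry, which preserves $P$, $N$ and $V$, it suffices to prove \eqref{dV} for $k=1$. The variable $\beta_1$ occurs only in $\tau_1,\tau_2,\eta_1,\eta_2$, each time with coefficient $\frac12$. The product-to-sum formula gives
$$\prod_{j\leqslant2<i}2\sin(\eta_j-\tau_i)=4p_-,\qquad\prod_{i\leqslant2<j}2\sin(\eta_j-\tau_i)=4p_+.$$
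Therefore
$$\re\frac{\partial V}{\partial\beta_1}=-\frac12\log|X|+\frac14\log\Big|\frac{p_-}{p_+}\Big|=-\frac14\log\bigg|\frac{g_1+\rho\sin\beta_1}{g_1-\rho\sin\beta_1}\bigg|.$$
Since $\rho^2\sin^2\beta_1=g_1^2-d_1=d_1\sinh^2t$, this is \eqref{dV}.
\end{proof}

\subsection{The contour}

\begin{proposition}\label{saddle}
Let $\bb$ be regular, and let $\gamma(y)=x(y)+\ii y$, $y\in\mathbb R$, be a smooth curve in $\mathcal U$ with $x$ bounded and $|x'|\leqslant1$. Suppose that $\re V\circ\gamma$ attains its minimum $m$ at finitely many points, that its second derivative is positive at each of them, and that they are critical points of $V$. Then
$$\{\bb\}_b=\sum_{\xi}\frac{\sqrt2\,e^{-V(\xi)/\hbar}}{N^{\frac12}(\xi)\sqrt{-V''(\xi)}}+O\big(\hbar e^{-m/\hbar}\big),$$
where the sum is over these points and $\sqrt{-V''}$ is the principal root.
\end{proposition}

\begin{proof}
Substitute $u=2Q+\frac\xi{\pi b}$. The integrand of Definition \ref{def}, including the prefactor, becomes
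$$\exp\Big(\sum_i\sigma(\xi-\tau_i)+\sum_j\sigma\big(\eta_j-\xi-\tfrac\hbar2\big)-\frac12\sum_{i,j}\sigma(\eta_j-\tau_i)\Big).$$
By Lemma \ref{ds}, this equals $N^{-\frac12}\exp\big(-V/\hbar+O(\hbar(1+|\xi|))\big)$, uniformly on $\gamma$ and on the two ends of any vertical strip. By \eqref{growth} it decays exponentially at those ends when $\hbar$ is small.

The poles lie on the rays $\tau_i-\frac\hbar2-\mathbb R_{\geqslant0}$ and $\eta_j+\mathbb R_{\geqslant0}$. Both the original line and $\gamma$ pass to the right of the former rays and to the left of the latter. We may therefore integrate over $\gamma$, against $d\xi/(\ii\pi b)$.

Outside small arcs about the minima, the contribution is exponentially smaller than $e^{-m/\hbar}$, by \eqref{growth}. On each arc $\int|e^{-V/\hbar}|\,dy=O(\sqrt\hbar\,e^{-m/\hbar})$, so dropping the factor $e^{O(\hbar)}$ costs $O(\hbar e^{-m/\hbar})$. By Laplace's method \cite[Chapter 4, \S7]{O}, the arc then contributes
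$$\frac{\gamma'}{\ii\pi b}\,\frac{\sqrt{2\pi\hbar}}{\sqrt{V''\gamma'^2}}\,N^{-\frac12}e^{-V/\hbar}\big(1+O(\hbar)\big),$$
evaluated at the minimum, with the principal root. Finally, $\sqrt{2\pi\hbar}=\sqrt2\,\pi b$. Also $\sqrt{V''\gamma'^2}=(\gamma'/\ii)\sqrt{-V''}$, because $\re(V''\gamma'^2)>0$ and $|\arg(\gamma'/\ii)|\leqslant\frac\pi4$.
\end{proof}

In the two anti-de Sitter cases, $\re V$ is minimal along a whole interval of the imaginary axis, and the endpoints of this interval are singular. The following lemma deals with both difficulties.

\begin{lemma}\label{push}
Let $\bb$ be regular, with all $-\re\tau_i$ and $\re\eta_j$ in $[0,\pi]$, so that $V$ extends continuously to $\ii\mathbb R$. Suppose that $\re V(\ii y)$ attains its minimum $m$ exactly on a compact interval $J$. Let $\psi:\mathbb R\to\mathbb R$ be smooth, with $\psi$ and $\psi'$ bounded, and assume the following.
\begin{enumerate}[(a)]
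\item The curve $\gamma_\epsilon(y)=\ii y+\epsilon\psi(y)$ lies in $\mathcal U$ for all small $\epsilon>0$.
\item On $J$, the functions $\psi(y)$ and $(|N|^2-|P|^2)(\ii y)$ have the same sign and the same non-empty set $Z$ of zeros. These zeros are simple for both functions and interior to $J$.
\end{enumerate}
Then for small $\epsilon$, Proposition \ref{saddle} applies to $\gamma_\epsilon$, with minimum $m$ attained exactly at the points $\ii y$, $y\in Z$.
\end{lemma}

\begin{proof}
Since $\re V'=\log|N/P|$, we have
\begin{equation}\label{horiz}
\re V(\gamma_\epsilon(y))=\re V(\ii y)+\int_0^{\epsilon\psi(y)}\log|N/P|(x+\ii y)\,dx.
\end{equation}
Let $h=|N|^2-|P|^2$. By (b), $h(\ii y)\sgn\psi(y)\geqslant c|\psi(y)|$ on a compact neighborhood $J'$ of $J$, for some $c>0$. Since $h$ is smooth, for small $\epsilon$ we still have $h(x+\ii y)\sgn\psi(y)\geqslant\frac c2|\psi(y)|$ when $y\in J'$ and $|x|\leqslant\epsilon|\psi(y)|$. At such points $N$ and $P$ are bounded, so $\sgn\psi\cdot\log|N/P|\geqslant c'|\psi|$ with $c'>0$. Hence
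$$\re V(\gamma_\epsilon(y))\geqslant\re V(\ii y)+c'\epsilon\psi(y)^2\qquad(y\in J').$$
So on $J'$ the minimum $m$ is attained exactly on $Z$, with positive second derivative.

Outside $J'$, $\re V(\ii y)-m$ has a positive lower bound. The integral in \eqref{horiz} tends to $0$ with $\epsilon$, uniformly in $y$, because $\log|N/P|$ has only logarithmic singularities and is bounded for large $|y|$. Thus there are no further minima.

Finally, for $y\in Z$ we have $\re V'(\ii y)=\log|N/P|=0$ and $\im V'(\ii y)=-\partial_y\re V(\ii y)=0$.
\end{proof}

\subsection{Asymptotics in the edge lengths}\label{el}

In this subsection $\bb=\ii\bl$ with $\bl\in\mathcal L$, and $G=G(\ii\bl)$. Write $\tau_i=-\frac\pi2+\ii T_i$ and $\eta_j=\ii H_j$. Then $\bb$ is regular, $\sum T_i=\sum H_j$, and $H_4=0$ is the smallest $H_j$. On the imaginary axis, using \eqref{lin},
$$P(\ii y)=\prod_i2\cosh(y-T_i),\qquad N(\ii y)=\prod_j2\sinh(H_j-y),\qquad\re V(\ii y)=\frac\pi2\sum_j|y-H_j|.$$

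\begin{proposition}\label{roots}
The function $(P-N)(\ii y)$ has exactly two real zeros $y_-<y_+$. They are simple, the function is negative exactly between them, and $\rho(\ii y_\pm)=\mp\ii\sqrt{\det G}$. Two of the $H_j$ lie below $y_-$ and two lie above $y_+$.
\end{proposition}

\begin{proof}
Expand $P-N$ in exponentials. The terms in $e^{\pm4y}$ cancel, and the terms in $e^{\pm2y}$ have positive coefficients. The constant term is $-F$, where
$$F=2\sum_{k=1}^3\big(\cosh(l_k+l_{k^*})-\cosh(l_k-l_{k^*})\big)>0.$$
Thus $(P-N)(\ii y)=E\cosh(2y-2y_0)-F$, where $E>0$, $F$ and $y_0$ depend smoothly on $\bl\in\mathbb R^6$. At any complex zero we have $16\rho^2=E^2-F^2$. Proposition \ref{crit} (1) then gives $F^2-E^2=16\det G>0$. So $F>E$, and the zeros are
\begin{equation}\label{ypm}
y_\pm=y_0\pm\tfrac12\operatorname{arccosh}(F/E),
\end{equation}
with $\rho$ as stated.

On $[y_-,y_+]$ we have $N\geqslant P>0$. Hence no $H_j$ lies in this interval, and an even number of them lie below it. If all $H_j$ were on one side of a point $y$ of the interval, we would have $N<e^{|\sum(H_j-y)|}=e^{|\sum(T_i-y)|}<P$, a contradiction.
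\end{proof}

In particular the smallest of $H_1,H_2,H_3$ is unique. Equivalently, the largest of the three sums $l_k+l_{k^*}$ is unique. So the set
$$\mathcal L_1=\{\bl\in\mathcal L\mid l_1+l_4>l_2+l_5,\ l_1+l_4>l_3+l_6\}$$
is open and closed in $\mathcal L$. By the tetrahedral symmetry we assume from now on that $\bl\in\mathcal L_1$, which means
$$0=H_4<H_3<y_-<y_+<\min\{H_1,H_2\}.$$

\begin{proposition}\label{conn}
On $\mathcal L_1$ we have $\re\theta_1=\re\theta_4=\pi$, and $\re\theta_k=0$ for the other $k$. The set $\mathcal L_1$ is stable under increasing $l_1,l_4$ and decreasing the other lengths, and it is connected. Its closure contains a point $\bl^0\in\mathbb R_{>0}^6$ with $\det G=0$.
\end{proposition}

\begin{proof}
By Proposition \ref{crit} (1) at $\ii y_+$, we have $2g_1=p_+X+p_-X^{-1}$ with $p_\pm>0$. So $g_1$ has the sign of $X$. By symmetry, $g_k$ has the sign of $-(H_j-y_+)(H_{j'}-y_+)$, where $H_j$ and $H_{j'}$ are the two sums that contain $l_k$. This sign is negative for $k=1,4$ and positive otherwise, which proves the first claim.

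Next, $\partial\det G/\partial l_k=-2g_{k^*}\sinh l_k$ is positive for $k=1,4$ and negative otherwise. This gives the stability. Any two points of $\mathcal L_1$ can be moved in this way to a common point, so $\mathcal L_1$ is connected.

Finally, increasing $l_2$ eventually leads out of $\mathcal L_1$. As $\mathcal L_1$ is closed in $\mathcal L$, the first exit point has $\det G=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cov}]
The function $\re V(\ii y)$ is minimal exactly on $J=[H_3,\min\{H_1,H_2\}]$. By Proposition \ref{conn}, the minimum is
$$m=\frac\pi2(H_1+H_2-H_3)=\frac\pi2(l_1+l_4)=\widetilde{\Cov}(\bl).$$
Apply Lemma \ref{push} with
$$\psi(y)=\tanh\big((y-y_-)(y_+-y)\big).$$
Condition (a) holds because the only excluded rays near the axis are the $\ii H_j+\mathbb R_{\geqslant0}$, and $\psi(H_j)<0$. Condition (b) holds by Proposition \ref{roots}, since $N\geqslant0$ and $P>0$ on $J$.

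At $\ii y_\pm$ we have $N^{\frac12}>0$ by \eqref{lin}, and $-NV''=\mp8\ii\sqrt{\det G}$ by Propositions \ref{crit} and \ref{roots}. With $W_\pm=\im V(\ii y_\pm)$, Proposition \ref{saddle} gives
\begin{equation}\label{two}
\{\ii\bl\}_b=\frac{e^{-m/\hbar}}{2\sqrt[4]{\det G}}\Big(e^{\frac{\pi\ii}4-\frac{\ii W_+}\hbar}+e^{-\frac{\pi\ii}4-\frac{\ii W_-}\hbar}+O(\hbar)\Big).
\end{equation}

It remains to prove that $W_\pm=\mp\Cov(\Delta)$. At $\ii y_\pm$ we have $\rho\sin\beta_k=\pm\sinh l_k\sqrt{\det G}$. Since these points are critical and $d\beta_k=\ii\,dl_k$, formulas \eqref{dV}, \eqref{angle} and \eqref{sch} give
$$dW_\pm=\sum_k\re\frac{\partial V}{\partial\beta_k}\,dl_k=\mp\frac12\sum_k\im\theta_k\,dl_k=\mp\,d\Cov.$$
So $W_\pm=\mp\Cov+C_\pm$ on the connected set $\mathcal L_1$, for two constants $C_\pm$. We determine them by two limits, using \eqref{ypm} and the joint continuity of $V(\ii y)$ in $(\bl,y)\in\mathbb R^7$.

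First let $\bl\to\bl^0$. Then $F/E\to1$, so $y_+-y_-\to0$ and $W_+-W_-\to0$. Also $\Cov\to0$ by Lemma \ref{flat}. Hence $C_+=C_-$.

Next let $l_2,l_3,l_5,l_6$ decrease to $0$. In the limit, with $H=\frac12(l_1+l_4)$,
$$(T_1,T_2,T_3,T_4)=\tfrac12(l_1,l_1,l_4,l_4),\qquad(H_1,H_2,H_3,H_4)=(H,H,0,0).$$
The reflection $y\mapsto H-y$ permutes the $T_i$ and permutes the $H_j$. It therefore preserves $P-N$ and exchanges $y_+$ with $y_-$. It changes the sign of $\im V(\ii y)$, which is a symmetric sum of odd functions of $y-T_i$, $H_j-y$ and $H_j-T_i$. Hence $C_++C_-=W_++W_-=0$.

So $C_\pm=0$, and \eqref{two} is the desired formula.
\end{proof}

\begin{remark}
The proof also shows that $\Cov(\Delta)=-\frac12\int_{y_-}^{y_+}\log(N/P)(\ii y)\,dy$. In particular, the anti-de Sitter co-volume is negative.
\end{remark}

\subsection{Asymptotics in the dihedral angles}

In this subsection $\bb=\bt^*$ and $G=G(\bt^*)$. Each $\tau_i$ is now formed from the three angles at a vertex. Each $\eta_j-\tau_i-\frac\pi2$ is half of a signed sum of the three angles at a vertex.

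\subsubsection{The hyperbolic case}

We use two more facts. By Bao and Bonahon \cite{BB}, truncated hyperideal hyperbolic tetrahedra are parametrized by the convex set of $\bt\in\mathbb R^6_{>0}$ whose sum at each vertex is less than $\pi$. Also, the volume of the regular one tends to $8\Lambda(\frac\pi4)$, the volume of the regular ideal octahedron, as its angle tends to $0$ (see \cite{Miy}).

\begin{proof}[Proof of Theorem \ref{volH}]
The vertex inequalities give $0<\eta_j-\tau_i<\pi$, so $\bb$ is regular. For real $\xi\in(\max\tau_i,\min\eta_j)$, put $\mu_i=\cot(\xi-\tau_i)$ and $\nu_i=\cot(\eta_i-\xi)$. Then $\mu_i+\nu_i>0$, because the two arguments are positive and have sum less than $\pi$. So $V''=-\sum(\mu_i+\nu_i)<0$, and $V'=\log(N/P)$ decreases from $+\infty$ to $-\infty$. Let $\xi_*$ be its zero. By \eqref{arg},
$$\partial_y\re V(\xi_*+\ii y)=\sum_i\big(\arctan(\mu_i\tanh y)+\arctan(\nu_i\tanh y)\big),$$
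which has the sign of $y$. Thus Proposition \ref{saddle} applies to the vertical line through $\xi_*$. Here $N^{\frac12}>0$ and $\rho=-NV''/8>0$, so $\rho=\sqrt{-\det G}$ and
$$\{\bb\}_b=\tfrac12(-\det G)^{-\frac14}e^{-V(\xi_*)/\hbar}\big(1+O(\hbar)\big).$$
The critical value $V(\xi_*)$ is real. By \eqref{dV}, \eqref{length} and \eqref{sch}, its differential is $-\frac12\sum l_{k^*}d\beta_k=d\Vol$. As $\bt\to0$ through equal angles, $\xi_*\to-\frac\pi4$ and $V(\xi_*)\to8\Lambda(\frac\pi4)$. Hence $V(\xi_*)=\Vol(\Delta)$.
\end{proof}

\subsubsection{The anti-de Sitter case}

\begin{proof}[Proof of Theorem \ref{volA}]
We may assume $\bl\in\mathcal L_1$. By Proposition \ref{conn}, $\re\beta_1=\re\beta_4=\pi$ and the other $\beta_k$ are purely imaginary. So
$$\tau_i=\ii T_i,\qquad\eta_j=\pi+\ii H_j\ \ (j=1,2),\qquad\eta_j=\ii H_j\ \ (j=3,4),$$
with $T_i,H_j$ real and $\sum T_i=\sum H_j$. Lemma \ref{vertex} gives $T_i<0$. For $j=1,2$, the difference $H_j-T_i$ has the form $\frac12(-\varphi+\varphi'-\varphi'')$ at some vertex, so it is negative too. Thus
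$$H_1,H_2<T_i<0=H_4<H_3\qquad\text{for all }i,$$
and $\bb$ is regular. By \eqref{lin}, $\sum\re\Lambda(\eta_j-\tau_i)=\frac\pi2\sum(H_j-T_i)=0$, and therefore
$$\re V(\ii y)=\frac\pi2\Big(\sum_i|y-T_i|+|y-H_3|+|y-H_4|-|y-H_1|-|y-H_2|\Big).$$
This function vanishes on $J=[\max T_i,0]$. Its slope is negative to the left of $J$ and positive to the right.

On $J$, both $P(\ii y)=\prod2\sinh(y-T_i)$ and $N(\ii y)=\prod2\sinh(H_j-y)$ are non-negative. At the left endpoint $P=0<N$, and at the right endpoint $N=0<P$. The terms in $e^{\pm4y}$ again cancel, so $e^{2y}(P-N)$ is a polynomial of degree at most two in $e^{2y}$. It therefore has exactly one zero $y_*$ in $J$, and $\partial_y(P-N)>0$ there. Hence $\rho=-\ii\sqrt{\det G}$ at $\ii y_*$.

Apply Lemma \ref{push} with $\psi(y)=\tanh(y_*-y)$. Condition (b) has just been checked. Condition (a) holds because the excluded rays near the axis point left at the heights $T_i,H_1,H_2$, which are below $y_*$, and point right at the heights $H_3,H_4$, which are above $y_*$.

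By \eqref{lin}, all four $\im\lambda(\eta_j-\ii y_*)$ equal $\frac\pi2$, so $N^{\frac12}=-\sqrt N$. With $W=\im V(\ii y_*)$, Proposition \ref{saddle} gives
$$\{\bb\}_b=\tfrac12e^{-\frac{3\pi\ii}4}(\det G)^{-\frac14}e^{-\ii W/\hbar}\big(1+O(\hbar)\big).$$
Every $\sin\beta_k$ lies in $\ii\mathbb R_{>0}$, so $\rho\sin\beta_k>0$. By \eqref{dV}, \eqref{length} and \eqref{sch},
$$dW=-\frac12\sum_kl_{k^*}\,d\im\beta_k=d\Vol$$
on the connected set $\mathcal L_1$. As $\bl\to\bl^0$, Lemma \ref{flat} shows that $\Vol$ and all of $T_i$, $H_j$, $y_*$ tend to $0$. Every argument of $\Lambda$ in $V(\ii y_*)$ then tends to $0$ or $\pi$, so $W\to0$. Hence $W=\Vol(\Delta)$.
\end{proof}

\end{document}
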